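# Convergent weak-coupling expansions for the transition temperatures of the attractive Holstein and Hubbard models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-coupling transition temperatures of the infinite-dimensional Holstein and Hubbard models are determined without truncating the impurity problem. For every phonon frequency, $\ln T_c$ is proved to equal a convergent Laurent series in the interaction $U$, up to a remainder smaller than any power. The superconducting and charge-density-wave prefactors are obtained exactly, and the conserving approximation of order $n$ is shown to have relative error $O(|U|^{n-1})$. At half filling and weak coupling, the charge-density-wave instability comes first at every finite phonon frequency.

---

Phonons can drive a metal into either a superconducting (SC) or a charge-density-wave (CDW) state. Migdal-Eliashberg (ME) theory [1] describes the SC transition when the phonons are slow, and its weak-coupling prefactor is known exactly [2]. Faster phonons bring in vertex corrections. Since $T_c$ is exponential in the inverse coupling, these change it by a finite factor however weak the interaction is. Gor'kov and Melik-Barkhudarov [3] found this for the Fermi gas, as did van Dongen and Martín-Rodero and Flores [4] for the Hubbard model.

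Freericks and Scalapino [5] connected the two regimes in infinite dimensions by a formula for the SC transition temperature, using a square-well kernel with a fitted cutoff. Freericks [6] extended it to all fillings and treated the CDW channel numerically. Blawid and Millis [7] obtained the CDW temperature for slow phonons, up to an undetermined cutoff factor. Gor'kov, and Phan and Chubukov [8], studied nonadiabatic prefactors in continuum models. These calculations keep low-order diagrams and do not bound the rest. A bound is needed, because $|U|\ln(1/T)$ is not small at the transition, and because skeleton series can converge to a wrong answer [9].

Here the square-well approximation is removed, the CDW channel is solved at all phonon frequencies, and the sum of all higher diagrams is controlled. The results are theorems about the dynamical mean-field equations with the exact impurity solution.

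The Holstein Hamiltonian is

$$H=-\frac{t^*}{2\sqrt d}\sum_{\langle j,k\rangle\sigma}(c^\dagger_{j\sigma}c_{k\sigma}+{\rm h.c.})+\sum_j\Big[(gx_j-\mu)n_j+\frac{M\Omega^2x_j^2}{2}+\frac{p_j^2}{2M}\Big],\tag{1}$$

with $t^*=1$ and $u\equiv|U|=g^2/M\Omega^2$. Integrating out the phonon at one site gives a weight $e^{\mathcal I}$, where

$$\mathcal I=\frac u2\iint d\tau\,d\tau'\,D(\tau-\tau')\,n(\tau)n(\tau'),\qquad D(\nu)=\frac{\Omega^2}{\Omega^2+\nu^2}.\tag{2}$$

The case $\Omega=\infty$, $D(\nu)=1$, is the attractive Hubbard model.

As $d\to\infty$ the self energy becomes that of an impurity whose Green's function, at each Matsubara frequency $\omega$, satisfies [10]

$$G(\omega)=F\big(i\omega+\epsilon_F-S(\omega)\big),\qquad F(\zeta)=\int\frac{\rho(y)\,dy}{\zeta-y}.\tag{3}$$

Here $\omega_0=\pi T$, $S=\Sigma-\frac12[\Sigma(\omega_0)+\Sigma(-\omega_0)]$, and $\epsilon_F=\mu-(\Sigma-S)$. The renormalized Fermi level $\epsilon_F$ is held fixed. The hypercubic density of states is $\rho(y)=e^{-y^2}/\sqrt\pi$. The proof requires only that $\rho$ have a finite first moment, be analytic near $\epsilon_F$, and have $\rho_F\equiv\rho(\epsilon_F)>0$.

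Instabilities are located from the Bethe-Salpeter kernel $VP$ [6],

$$(VP\phi)(\omega)=T\sum_{\omega'}V(\omega,\omega')P(\omega')\phi(\omega'),\qquad P(\omega)=\int\frac{\rho(y)\,dy}{|i\omega+\epsilon_F-S(\omega)-y|^2}.\tag{4}$$

The irreducible vertex $V$ is counted positive for attraction. It is defined from the full impurity vertex $\mathcal F$ by $\mathcal F=V+VP_{\rm loc}\mathcal F$, with $P_{\rm loc}=G(\omega)G(-\omega)$. The SC channel is considered at any $\epsilon_F$. The CDW channel is considered at half filling ($\rho$ even, $\epsilon_F=0$), where the staggered bubble also equals $P$.

In both channels $V$ is real and invariant under $(\omega,\omega')\to(-\omega,-\omega')$. The order parameter is even in frequency, so Eq. (4) is restricted to even $\phi$. We define $T_c$ as the supremum of those $T\le1$ at which $VP$ has an eigenvalue $\ge1$.

The conserving approximation of order $n$ [11] keeps the skeleton diagrams for $\Sigma$ and $V$ through order $u^n$. The following three statements will be proved for each fixed $\Omega\in(0,\infty]$ and $\epsilon_F$.

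(i) There is a $u_0>0$, independent of $T\le1$, such that for $|u|<u_0$ the mean-field iteration converges to a normal solution analytic in $u$. Its skeleton series converge to the exact impurity self energy and vertices.

(ii) In each channel, as $u\to0^+$,

$$\ln T_c=-\frac1{\rho_Fu}+\ln A+\sum_{k\ge1}c_ku^k+R(u).\tag{5}$$

The series has a nonzero radius of convergence, $R(u)=O(u^n)$ for every $n$, and $A$ is given by Eq. (23).

(iii) The conserving approximation of order $n\ge2$ gives $T_c$ with relative error $O(u^{n-1})$.

Throughout, $C$ denotes constants independent of $T$, $u$ and the scale indices.

The first step is to solve the impurity problem with a prescribed dressed propagator $G$. It uses two established devices, a tuned quadratic counterterm [12] and a Wick-ordered flow [13].

Let $\chi$ be smooth and even, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Put $G_0=(1-\chi)G$, and $G_j=[\chi(2^{j-1}\omega)-\chi(2^j\omega)]G$ for $j\ge1$. Let $G_{\ge j}=\sum_{i\ge j}G_i$. Since $|\omega|\ge\pi T$, all $G_j$ beyond some $j=J$ vanish. For a function of imaginary time, define

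$$|B|_j=\int_{|\tau|\le1/2T}(1+2^{-j}|\tau|)^{3/2}|B(\tau)|\,d\tau .$$

Delta functions are allowed. This norm is submultiplicative under convolution and decreases with $j$. Call $G$ *admissible* if, for a fixed constant $K$,

$$|G_j|_j\le K\ \text{ for all }j,\qquad |G(\omega)-(i\omega-1)^{-1}|\le K(1+|\omega|)^{-2}.\tag{6}$$

A propagator $B$ has *determinant bound* $\delta$ if every $n\times n$ determinant with entries $\langle e_a,e'_b\rangle B(\tau_a-\tau'_b)$, for unit vectors $e_a,e_b'$, has modulus at most $\delta^{2n}$. Equal times are read as $0^-$. Gram's inequality gives $\delta^2=T\sum_\omega|B(\omega)|$. Pedra and Salmhofer [14] proved that $\delta=2$ holds for $(i\omega-1)^{-1}$ at every $T$. Determinant bounds add when propagators are added, by Laplace expansion. Hence Eq. (6) gives $G_j$ and $G_{\ge j}$ the bound $\kappa2^{-j/2}$, with $\kappa$ depending only on $K$.

Let $W=\sum_{m\ge1}W_m$ be a series in the Grassmann fields, where $W_m$ has degree $2m$ and a translation-invariant kernel. Field-independent terms are always dropped. Define

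$$|W_m|_j=T\!\int(1+2^{-j}{\rm diam})^{3/2}|W_m|,\qquad\|W\|_{j,h}=2^j\sum_m(2^{-j}h^2)^m|W_m|_j.\tag{7}$$

The integral runs over all arguments of the kernel, and diam is the largest distance between its times on the circle. Write $\langle W\rangle_B$ for Gaussian convolution with propagator $B$, and $\mathcal R_BW=\ln\langle e^W\rangle_B$. If $B$ has determinant bound $\kappa2^{-j/2}$, then

$$\|\langle W\rangle_B\|_{j,h}\le\|W\|_{j,h+\kappa},\tag{8}$$

$$\|\mathcal R_{G_j}W-\langle W\rangle_{G_j}\|_{j,h}\le\sum_{n\ge2}(CK/\kappa^2)^{n-1}\|W\|^n_{j,h+2\kappa}.\tag{9}$$

Equation (8) follows from the binomial theorem, since each field is either left external or placed in a determinant.

Equation (9) is a weighted form of a standard estimate [14,15], and follows from the tree formula [15]. That formula writes the $n$th term of $\mathcal R_BW$ as $1/n!$ times a sum over trees joining $n$ copies of $W$. Each tree line is a contraction with $B$. The other contractions use $M_{ab}B$, averaged with a probability measure over positive semidefinite matrices $M$ with unit diagonal. They therefore obey the same determinant bound.

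To estimate this sum, put $r=h2^{-j/2}$ and $\delta=\kappa2^{-j/2}$. A vertex $W_m$ with $k$ tree lines contributes at most

$$\partial_r^k(r+\delta)^{2m}|W_m|_j\le k!\,\delta^{-k}(r+2\delta)^{2m}|W_m|_j .$$

Each tree line contributes at most $CK$, because the total diameter is at most the sum of the vertex diameters and line lengths. There are $(n-2)!/\prod_a(k_a-1)!$ trees with degrees $k_a$, and at most $4^{n-1}$ degree sequences. Since $\prod_ak_a\le2^{n-2}$, summation gives Eq. (9).

Now fix $h=40\kappa$ and define

$$N_j(X)=\big\langle\mathcal R_{G_j}W-\langle W\rangle_{G_j}\big\rangle_{G_{\ge j+1}},\qquad W=\langle X\rangle_{-G_{\ge j}}.\tag{10}$$

By Eqs. (8) and (9), $N_j$ is analytic for small $\|X\|_{j,h}$, and $\|N_j(X)\|_{j,0.9h}\le C\|X\|_{j,h}^2$. Let $N_j'$ be its quadratic part and $N_j''$ the rest. Consider the equations

$$X_j=\mathcal I+\sum_{i<j}N_i''(X_i)-\sum_{i\ge j}N_i'(X_i),\qquad0\le j\le J+1.\tag{11}$$

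Directly from Eq. (7), $\|\mathcal I\|_{j,h}\le C|u|2^{-j}$, and

$$\|N_i''\|_{j,h}\le2\cdot2^{i-j}\|N_i\|_{i,0.9h}\quad(i<j),$$

$$\|N_i'\|_{j,h}\le2\cdot2^{3(i-j)/2}\|N_i\|_{i,0.9h}\quad(i\ge j).$$

If $x\equiv\sup_j2^j\|X_j\|_{j,h}$ is small, the two sums in Eq. (11) therefore have norm at most

$$Cx^2\Big[\sum_{i<j}2^{i-j}4^{-i}+\sum_{i\ge j}2^{3(i-j)/2}4^{-i}\Big]\le Cx^22^{-j}.$$

By Cauchy's estimate, Eq. (11) is a contraction on a small ball whose radius is independent of $J$, and hence of $T$. Its solution has $x\le C|u|$ and is analytic in $u$ and $G$.

This solution solves the impurity problem. Equation (11) gives $X_{j+1}=X_j+N_j(X_j)$. Thus $W^{(j)}=\langle X_j\rangle_{-G_{\ge j}}$ satisfies $W^{(j+1)}=\mathcal R_{G_j}W^{(j)}$, and so $X_{J+1}=\mathcal R_GW^{(0)}$. Since $X_0-\mathcal I$ is quadratic, $W^{(0)}=\mathcal I+\bar c\,\Sigma\,c$. Here $\Sigma$ is the Hartree-Fock self energy plus the kernel of $-\sum_iN_i'$.

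Propagator $G$ with interaction $W^{(0)}$ is the same theory as bare propagator $(G^{-1}+\Sigma)^{-1}$ with interaction $\mathcal I$. Its effective action $X_{J+1}$ has no quadratic part. Hence its exact propagator is $G$, its exact self energy is $\Sigma=\Sigma[G]$, and the quartic part of $X_{J+1}$ is its full vertex $\mathcal F$. The Taylor series in $u$ at fixed $G$ are the skeleton series, because those are the unique formal solution of the same problem.

The Hartree-Fock term has norm $O(u)$, since $|G(\tau)|\le\kappa^2$. The quartic part of $N_i$ has norm $|\cdot|_i\le C|u|^22^{-i}$, and $(1+{\rm diam})^{1/2}\le2^{i/2}(1+2^{-i}{\rm diam})^{3/2}$. Summing over $i$ gives

$$|\Sigma[G]|_0\le C|u|,\qquad T\!\int(1+{\rm diam})^{1/2}|\mathcal F|\le C|u|.\tag{12}$$

The second step is self-consistency. One iteration takes $S$, forms the bath from Eq. (3), and solves the impurity with $\mu$ adjusted to keep $\epsilon_F$ fixed. The new subtracted self energy $S'$ then obeys

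$$S'=\Sigma[G']-\tfrac12\sum_\pm\Sigma[G'](\pm\omega_0),\qquad G'=\frac{F}{1+(S-S')F},\tag{13}$$

with $F=F(i\omega+\epsilon_F-S)$. For complex $S$, the function $F$ is continued analytically from the half plane containing $i\omega$.

To see that $G'$ is admissible, expand it as $\sum_{k,l}H_{kl}(\omega)S^kS'^l$. The assumptions on $\rho$ and Cauchy's estimate give, for some $r_0>0$,

$$|\partial_\omega^sH_{kl}|\le Cr_0^{-k-l}(1+|\omega|)^{-1-s},\qquad\omega\ne0,\quad s\le3.$$

Multiply $H_{kl}$ by the $j$th cutoff and rescale $\omega$ by $2^j$. The result has Sobolev $H^3$ norm at most $Cr_0^{-k-l}$. By Plancherel's theorem and the Schwarz inequality, this bounds its $|\cdot|_j$ norm on the real line. Antiperiodization does not increase that norm.

Submultiplicativity now gives the first condition in Eq. (6) whenever $|S|_0,|S'|_0\le r_0/2$. The second follows from $F(\zeta)=\zeta^{-1}+O(|{\rm Im}\,\zeta|^{-2})$.

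On this ball the right side of Eq. (13) is analytic and of norm $O(u)$. It is therefore a contraction in $S'$ on a smaller ball, and the resulting map $S\mapsto S'$ is again a contraction. The fixed point is analytic in $u$ and has $|S|_0\le C|u|$. For $u>0$ it is the limit of ordinary impurity iterations started from $S=0$, so it is causal. Being the sum of its perturbation series, it has the symmetries stated above.

The third step reduces Eq. (4) to a scalar condition, by the rank-one splitting familiar from pseudopotential theory and from Ref. [16]. On functions of positive Matsubara frequency use the algebra norm

$$\|f\|=\sup|f|+\sup\omega^{-1/4}|f(\omega)-f(\omega_0)|.$$

Give a kernel the infimum of $\int\|f_t\|\,\|g_t\|\,dt$ over its representations $\int f_t(\omega)g_t(\omega')\,dt$.

The even part of $\mathcal F$ is a superposition of products $\cos\omega\tau\cos\omega'\tau'$, and $\|\cos\omega\tau\|\le C(1+|\tau|)^{1/4}$. By Eq. (12) it has norm $O(u)$. Since $T\sum|P_{\rm loc}|\le C$, the series $V=\mathcal F-\mathcal FP_{\rm loc}\mathcal F+\cdots$ converges. Thus $V$ is analytic in $u$ and $G$, with norm $O(u)$. This completes the proof of (i).

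For $\omega>0$, partial fractions give

$$P=\frac{p(\omega)}\omega,\qquad p=\frac{G(-\omega)-G(\omega)}{2iZ},\qquad Z=1-\int d\tau\,S(\tau)\frac{\sin\omega\tau}\omega,\tag{14}$$

which also defines $P$ for complex $u$. The bound on $|S|_0$ gives $|S(\omega)|\le C|u\omega|$. Together with $|\omega^{-1}\sin\omega\tau-\tau|\le C\omega^{1/2}|\tau|^{3/2}$, it also gives $\|Z-1\|\le C|u|$. It follows that

$$\|p\|\le C,\qquad|p(\omega)|\le\frac{C}{1+\omega},\qquad p(\omega_0)=\frac{\pi\rho_F}{Z(\omega_0)}+O(T).$$

Split the frequency sum as $2T\sum_{\omega>0}Pf=\ell f(\omega_0)+\tilde Pf$, where $\tilde Pf=2T\sum_{\omega>0}P[f-f(\omega_0)]$. Then $|\tilde Pf|\le C\|f\|$, and the only logarithm is in

$$\ell=2T\sum_{\omega>0}P=\frac{p(\omega_0)}\pi\ln\frac{2e^\gamma}{\pi T}+\ell_1 .\tag{15}$$

Here $\gamma$ is Euler's constant, and

$$\ell_1=2T\sum_{\omega>0}\frac{p(\omega)-p(\omega_0)\theta(1-\omega)}{\omega}+O(T)$$

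is bounded.

The equation $\phi=tVP\phi$ reads $(1-tV\tilde P)\phi=t\ell\phi(\omega_0)V(\cdot,\omega_0)$. For $0<t\le1$ it has a nonzero solution exactly when $\ell\Lambda(t)=1$, where

$$\Lambda(t)=\big[tV+t^2V\tilde PV+t^3V\tilde PV\tilde PV+\cdots\big](\omega_0,\omega_0).\tag{16}$$

To first order, $V=uD(\omega-\omega')$ in the SC channel and $V=u[2-D(\omega-\omega')]$ in the CDW channel. In both, $d\Lambda/dt=u[1+O(u)+O(T)]$. For small $u>0$ and $T$ below a fixed $T_1$, an eigenvalue $\ge1$ therefore exists exactly when $\ell\Lambda(1)\ge1$, that is, when

$$\ln\frac{2e^\gamma}{\pi T}\ge L(u,T)\equiv\frac\pi{p(\omega_0)}\Big[\frac1{\Lambda(1)}-\ell_1\Big].\tag{17}$$

The function $uL$ is analytic and bounded in a disc $|u|\le u_1$, uniformly in $T\le T_1$. Also, $VP$ has norm at most $Cu(1+|\ln T|)$ on bounded functions. So for a small constant $c>0$ there is no instability when $e^{-c/u}\le T\le1$.

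The fourth step removes the temperature dependence of $L$. We claim that each Taylor coefficient of $S$ and $V$ differs from a bounded, Hölder continuous zero-temperature function by $O(T^\alpha)$, uniformly in frequency. The exponent $\alpha>0$ and the constants may depend on the order.

The proof is by induction on the order. A coefficient is a finite sum of skeleton diagrams whose lines are lower-order coefficients of $G$. By the inductive hypothesis and Eq. (3), these lines have limits of size $O((1+|\omega|)^{-1})$ that are Hölder continuous on each half line. Their errors and Hölder constants carry a factor $(1+|\omega|)^{-2}$. The Hartree term, and the Fock term at $\Omega=\infty$, are constants and drop out of $S$. At finite $\Omega$ the Fock term is a Riemann sum with the integrable weight $D$, so the claim holds for it.

In any other diagram, shrink the phonon lines to points. The graph then has no self-loops and no bridges. So the fraction $\theta_l$ of its spanning trees that omit line $l$ satisfies $0<\theta_l<1$. The lines omitted by any one tree can serve as loop variables. Applying Hölder's inequality with one factor for each tree gives

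$$\int\prod_l|f_l(\omega_l)|\le\prod_l\|f_l\|_{L^{1/\theta_l}}.\tag{18}$$

Write the Matsubara sums as integrals over cells of side $2\pi T$. This moves each frequency by $O(T)$. Each $D$ changes by $O(T)$, and each line by at most

$$C\big[\theta(CT-|\omega|)+T^\alpha(1+|\omega|)^{-2}\big].$$

The $L^{1/\theta_l}$ norm of this function is a positive power of $T$, so Eq. (18) gives the required error bound. The same estimate, applied to a shift of the external frequencies, gives Hölder continuity and closes the induction.

Each Taylor coefficient of $uL$ involves finitely many coefficients of $p(\omega_0)$, $\ell_1$ and $\Lambda(1)$. Put $\omega_*=T^\eta$. Drop frequencies below $\omega_*$ from $\tilde P$ and $\ell_1$, and replace $p(\omega_0)$ by $p$ at the Matsubara frequency nearest $\omega_*$. By the norm bounds of the third step, this costs $O(\omega_*^{1/4}|\ln\omega_*|)$. All remaining denominators $\omega$ are at least of order $\omega_*$. Passing to the zero-temperature functions and integrals therefore costs $O(T^\alpha\omega_*^{-C})$.

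For small $\eta$ both errors are positive powers of $T$. The same $\omega_*$ serves on all of $[T/2,T]$, so the coefficient varies by a positive power of $T$ on that interval. Summing over dyadic intervals, and using Cauchy's estimate,

$$uL(u,T)=\sum_{k\ge0}L_k(T)u^k,\qquad|L_k(T)|\le Cu_1^{-k},\qquad L_k(T)=L_k+O(T^{\alpha_k}).\tag{19}$$

Thus $\sum_kL_ku^k$ converges for $|u|<u_1$. For $T\le e^{-c/u}$, it differs from $uL(u,T)$ by less than any power of $u$. Equation (17) now yields Eq. (5), with $c_k=-L_{k+1}$. The normal solution is stable above the window in $\ln T$ allowed by $R$, and unstable below it.

Statement (iii) follows as well. Truncation replaces $\Sigma[G]$ and $V[G]$ by Taylor polynomials, which obey the same bounds on a smaller disc. The argument therefore applies unchanged. It gives the same $S$ and $V$ through order $u^n$, and hence the same $L_0,\dots,L_{n-1}$.

It remains to evaluate $L_0$ and $L_1$. Through second order, and apart from a constant,

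$$\begin{aligned}\Sigma(\omega)={}&uT\sum_\nu D(\nu)G(\omega+\nu)\\&+u^2T^2\sum_{\nu,\nu'}\big[D(\nu)D(\nu')-2D(\nu)^2\big]G(\omega+\nu)G(\omega+\nu')G(\omega+\nu+\nu').\end{aligned}\tag{20}$$

At $T=0$ the first term is $\frac12u\Omega\int dy\,\rho(\epsilon_F+y)/(i\omega-y-\Omega\,{\rm sgn}\,y)$. Hence $Z(0)=1+uz+O(u^2)$, with

$$z=\frac\Omega2\int\frac{\rho(\epsilon_F+y)\,dy}{(\Omega+|y|)^2},\tag{21}$$

and $z=0$ for $\Omega=\infty$.

Write $f(\omega)=F(\epsilon_F+i\omega)$, $w=-{\rm Im}\,f$, and $V(0,0)=u+u^2v+O(u^3)$. In the SC channel the bubble, the two vertex corrections and the crossed diagram contribute $-2G^2$, $2DG^2$ and $D^2G^2$ to the loop integrand. In the CDW channel $V=-T^{-1}\delta\Sigma/\delta G$. Differentiating the three lines in Eq. (20) then gives $(2-D)G^2$, $(2D^2-D)G^2$ and $D^2|G|^2$. Therefore

$$v_{SC}=\frac1\pi\int_0^\infty\!d\omega\,(D^2+2D-2)\,{\rm Re}\,f^2,\qquad v_{CDW}=-\frac1\pi\int_0^\infty\!d\omega\,(D^2-2D+2)\,w^2,\tag{22}$$

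in agreement with the second-order vertices of Ref. [6].

Let $\phi_{SC}=D$ and $\phi_{CDW}=2-D$. Equation (16) becomes

$$\Lambda(1)=u+u^2\Big[v+\frac1\pi\int_0^\infty\frac{d\omega}\omega\,w\,(\phi^2-1)\Big]+O(u^3).$$

Inserting this in Eq. (17) gives $L_0=1/\rho_F$ and the exact prefactor

$$A=\frac{2e^\gamma}\pi\exp\Big\{\int_0^\infty\frac{d\omega}\omega\Big[\frac{w(\omega)\phi(\omega)^2}{\pi\rho_F}-\theta(1-\omega)\Big]\Big\}\times e^{-z/\rho_F}\times e^{v/\rho_F}.\tag{23}$$

This completes the proof of (ii).

The first exponential in Eq. (23) contains the band structure and the frequency dependence of the order parameter. The second is the electronic mass renormalization. The third contains the phonon self energy and the vertex corrections. In the SC channel the last two agree with Ref. [6]. The square-well formula of Refs. [5,6] results from replacing $\phi^2$ by $\theta(\omega_c-\omega)$ in the first.

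For the half-filled hypercubic lattice, $w(\omega)=\int_0^\infty e^{-\omega t-t^2/4}dt$. This representation gives

$$\frac1{\sqrt\pi}\int_0^\infty w^2d\omega=\sqrt2\ln(1+\sqrt2)\equiv q,\qquad\int_0^\infty\frac{d\omega}\omega\Big[\frac w{\sqrt\pi}-\theta(1-\omega)\Big]=-\frac\gamma2 .$$

As $\Omega\to0$ one finds $A_{SC}\simeq(2e^\gamma/\pi)e^{2q-3/2}\Omega$. This is the ME result [2], with $e^{2q}$ coming from the dressing of the phonon. At $\Omega=\infty$ both channels have $A_\infty=(2/\pi)e^{\gamma/2-q}\approx0.244$. The Hubbard-model prefactor of Ref. [4] is thus exact, with relative correction $O(u)$.

For large $\Omega$ use $w\simeq1/\omega$. The three exponents then change by $-3/4$, $-1/2$ and $7/4$, in units of $1/\rho_F\Omega$. Hence

$$\ln\frac{A_{SC}}{A_\infty}\simeq\frac1{2\rho_F\Omega}.$$

As a check, this is just the change in $-1/\rho_Fu$ caused by the polaronic band narrowing $e^{-u/2\Omega}$. Since $A_{SC}$ vanishes at $\Omega=0$ and approaches $A_\infty$ from above, the maximum at finite $\Omega$ seen in Ref. [5] is a property of the exact prefactor.

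No square well with a fixed ratio $\omega_c/\Omega$ reproduces Eq. (23). Small $\Omega$ requires $\omega_c=e^{-1/2}\Omega\approx0.61\Omega$, whereas the $1/\Omega$ term requires $\omega_c=4\Omega/3\pi\approx0.42\Omega$.

At half filling the two channels have the same leading exponent, so the prefactors decide between them. Equations (22) and (23) give

$$\ln\frac{T_{CDW}}{T_{SC}}=\frac4{\pi\rho(0)}\int_0^\infty d\omega\,\frac{\omega\,w(\omega)\,[1-\omega w(\omega)]}{\Omega^2+\omega^2}+O(u).\tag{24}$$

The integrand is positive, because $\omega w=\int dy\,\rho(y)\,\omega^2/(\omega^2+y^2)<1$. For every finite $\Omega$ and sufficiently small $u$, the CDW instability therefore comes first, as Monte Carlo work found at larger couplings [17]. The limiting ratio decreases strictly with $\Omega$.

On the hypercubic lattice, $w'=2\omega w-2$ gives $\int_0^\infty\omega w(1-\omega w)\,d\omega=\frac14\int_0^\infty w^2d\omega$. The two limits are then

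$$\ln\frac{A_{CDW}}{A_{SC}}\simeq\frac q{\Omega^2}\quad(\Omega\to\infty),\qquad A_{CDW}\simeq\frac2\pi e^{-\gamma-2q-3/2}\,\Omega^{-3}\quad(\Omega\to0).\tag{25}$$

The power $\Omega^{-3}$ agrees with the isotope exponent $-3/2$ of Blawid and Millis [7], and Eq. (25) supplies the coefficient.

A Coulomb repulsion $U_C$ can be included without changing the proof. Take $u=g^2/M\Omega^2-U_C>0$ with $\sigma=U_C/u$ fixed, and replace $D$ by $(1+\sigma)D-\sigma$. Equations (22) and (23) keep their form, while $z$ and the integral in Eq. (24) are multiplied by $1+\sigma$.

In summary, the transition temperatures of the infinite-dimensional Holstein and Hubbard models have been obtained to all orders in the coupling, with explicit prefactors at every phonon frequency. Each additional order of the conserving expansion improves the relative error by one power of $|U|$.

The results concern the instability of the normal solution and do not exclude a first-order transition. The radius of convergence has not been estimated numerically, and it is not claimed to be uniform as $\Omega\to0$. The maximum of $T_c$ at intermediate coupling and the CDW instability away from half filling lie outside the present analysis.

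---

[1] A. B. Migdal, Sov. Phys. JETP **7**, 996 (1958); G. M. Eliashberg, *ibid.* **11**, 696 (1960).

[2] A. E. Karakozov, E. G. Maksimov, and S. A. Mashkov, Sov. Phys. JETP **41**, 971 (1976); F. Marsiglio, arXiv:1807.04907.

[3] L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961).

[4] P. G. J. van Dongen, Phys. Rev. Lett. **67**, 757 (1991); A. Martín-Rodero and F. Flores, Phys. Rev. B **45**, 13008 (1992).

[5] J. K. Freericks and D. J. Scalapino, arXiv:cond-mat/9308024.

[6] J. K. Freericks, Phys. Rev. B **50**, 403 (1994), arXiv:cond-mat/9402029.

[7] S. Blawid and A. J. Millis, arXiv:cond-mat/0008282.

[8] L. P. Gor'kov, arXiv:1509.08488; D. Phan and A. V. Chubukov, arXiv:1910.04579.

[9] E. Kozik, M. Ferrero, and A. Georges, arXiv:1407.5687.

[10] W. Metzner and D. Vollhardt, Phys. Rev. Lett. **62**, 324 (1989); A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

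[11] G. Baym and L. P. Kadanoff, Phys. Rev. **124**, 287 (1961).

[12] J. Feldman, M. Salmhofer, and E. Trubowitz, J. Stat. Phys. **84**, 1209 (1996); R. Rossi, F. Werner, N. Prokof'ev, and B. Svistunov, arXiv:1508.03654.

[13] C. Wieczerkowski, Commun. Math. Phys. **120**, 149 (1988); M. Salmhofer, *ibid.* **194**, 249 (1998).

[14] W. Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008), arXiv:0707.2810.

[15] A. Abdesselam and V. Rivasseau, arXiv:cond-mat/9712055; M. Salmhofer and C. Wieczerkowski, arXiv:math-ph/9909002.

[16] C. Hainzl and R. Seiringer, Phys. Rev. B **77**, 184517 (2008).

[17] J. K. Freericks, M. Jarrell, and D. J. Scalapino, Phys. Rev. B **48**, 6302 (1993).
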